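# A Riemann–Roch theorem for automorphisms of iterated Laurent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuous automorphisms of $A((t_1))\cdots((t_n))$ carry a higher determinant class of degree $n+1$. For $n=1$ it gives the Virasoro central extension. We prove a Grothendieck–Riemann–Roch formula for this class in every dimension and every characteristic, including mixed characteristic. After multiplication by an explicit integer depending only on $n$, the class is the Contou-Carrère symbol of $\mathrm{ch}\cdot\mathrm{td}$. Such a formula was known for $n=1$ over $\mathbb Q$. We also prove that this one-dimensional formula holds over $\mathbb Z$, with its exact exponent $12$.

## 1. Introduction

Rings are commutative. Fix $n\ge1$ and put
$$R=R(A)=A((t_1))\cdots((t_n)).$$
Gorchinskiy and Osipov [GO2] described the group $\mathrm{Aut}_n(A)$ of continuous $A$-algebra automorphisms of $R$. Two structures are invariant under this group.

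The first is the Contou-Carrère symbol $\mathrm{CC}:K^M_{n+1}(R)\to A^*$ [OZ, GO1, GO3], which plays the role of integration along fibres. The second is the structure of an $n$-Tate $A$-module on $R$. It attaches to an equivariant vector bundle a determinant class in $H^{n+1}(-,\mathbb G_m)$ [FZ, Sa, BGW1, H], which plays the role of the determinant of cohomology. The local Riemann–Roch problem is to express the second in terms of the first.

### Previous results

Kapranov and Vasserot [KV] treated the loop group of $GL_r$. There $n=1$, and there are no coordinate changes and hence no Todd class. For all $n$, Braunling, Groechenig and Wolfson [BGW2] related the symbol to the index of commuting multiplication operators.

The best result that includes coordinate changes is due to Osipov [O1, O2]. For $n=1$ and the group functor $\mathcal G(A)=A((t))^*\rtimes\mathrm{Aut}_1(A)$, he proved
$$D^{12}=\langle\Lambda,\Lambda\rangle^6\,\langle\Lambda,\Omega\rangle^{-6}\,\langle\Omega,\Omega\rangle\qquad\text{in }H^2(\mathcal G_{\mathbb Q},\mathbb G_m).\tag{1}$$
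Here $D$ is the determinant central extension, $\Lambda(h,\phi)=h$ and $\Omega(h,\phi)=\phi(t)'$. The brackets denote the cup product followed by $\mathrm{CC}$. The proof reduces to Lie algebras and needs characteristic zero.

In higher dimensions there are Lie-algebraic theorems in characteristic zero for two related objects: real manifolds [BKTV], and the derived punctured formal disk [GW1, GW2]. I know of no earlier formula for the group $\mathrm{Aut}_n$ with $n\ge2$, or in positive characteristic.

### New results

Let $\Omega=\bigoplus_\alpha R\,dt_\alpha$ be the module of continuous differentials, and let $T$ be its dual. The group $GL_r(R)\rtimes\mathrm{Aut}_n(A)$ acts semilinearly on $E=R^r$ and on $T$. Every virtual representation $x$ of $GL_r\times GL_n$ therefore gives a virtual equivariant bundle, built from $E$ and $T$.

Let $\lambda(x)$ be the class of the **square** of its higher determinant (§3). We take the square to remove the Koszul sign in the determinant.

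The bundles $E$ and $T$ have Chern classes in $H^i(-,K_i^M(R))$ (§6). For an integral polynomial $f$ of weight $n+1$ in these classes, put
$$\langle f\rangle=\mathrm{CC}_*(f)\in H^{n+1}(-,\mathbb G_m).$$
We write cohomology additively. With $\ell$ and $q$ denoting primes, define
$$N_n=2^{1+\lfloor (n+1)/2\rfloor}\prod_q q^{\sum_{j\ge0}\left\lfloor\frac{n+1}{(q-1)q^j}\right\rfloor},$$
$$N_n(\ell)=(\ell-1)\,\ell^{n(n+1)(2n+3)/2}\prod_{i=1}^{n+1}(\ell^i-1).$$
Only primes $q\le n+2$ divide $N_n$. We have $N_1=96$ and $N_2=192$.

**Theorem A.** *Let $\mathcal G(A)=R(A)^*\rtimes\mathrm{Aut}_n(A)$, let $p$ be any prime, and put $k=\mathbb Z_{(p)}$ and $N=N_n$. For every virtual representation $x$ of $\mathbb G_m\times GL_n$, the polynomial $N[\mathrm{ch}(x)\mathrm{td}(T)]_{n+1}$ is integral, and*
$$N\,\lambda(x)=2\,\big\langle N\,[\mathrm{ch}(x)\,\mathrm{td}(T)]_{n+1}\big\rangle\tag{2}$$
*in $H^{n+1}_{\text{ét}}(B\mathcal G_k,\mathbb G_m)$. The same holds with $k=\mathbb Z[1/\ell]$ and $N=N_n(\ell)$, for any prime $\ell$.*

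The formula can thus be pulled back along any $\mathcal G$-torsor on any $k$-scheme.

**Theorem B.** *Let $A$ be any local Artinian ring, let $r\ge1$, and put $G=GL_r(R)\rtimes\mathrm{Aut}_n(A)$. For every virtual representation $x$ of $GL_r\times GL_n$, formula (2) holds with $N=N_n$ in the group cohomology $H^{n+1}(G,A^*)$.*

**Theorem C.** *Osipov's identity (1) holds over $\mathbb Z$. Its two sides define equivalent central extensions of $\mathcal G(A)$ by $A^*$, functorially in all rings $A$.*

For example, take $n=2$ and $r=1$, and write $\xi=c_1(E)$ and $c_i=c_i(T)$. Then (2) reads
$$192\,\lambda(E)=16\,\big\langle4\xi^3+6\xi^2c_1+2\xi(c_1^2+c_2)+c_1c_2\big\rangle .$$

The factor $N$ does not annihilate the classes in any characteristic. Indeed, take $r=1$ and evaluate $N\lambda(E)$ on the cycle given by the commuting units $a,t_1,\dots,t_n$, where $a\in A^*$. By (2), the value is $a^{\pm2N}$.

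We do not claim that $N_n$ is optimal. For $n\ge2$, Theorem A is local on $\mathrm{Spec}\,\mathbb Z$, and we do not glue it to a single identity over $\mathbb Z$.

### Method

Theorems A and B follow from an Adams–Riemann–Roch theorem for the whole $K$-theoretic index (Theorem 5.3). We use Atiyah's cyclic powers [A] and Nori's idea of localizing them to the diagonal [N]. Rössler [R] used this idea for the determinant of cohomology of proper families.

The obstacle here is that tensor powers of a Tate module are not Tate modules. We construct a category that contains these powers, has the equivariant $K$-theory of the diagonal modulo induced objects, and makes the Koszul resolution of the diagonal split.

**Conventions.** $K$ denotes nonconnective $K$-theory. For an additive category $\mathcal C$, it is the $K$-theory of the stable $\infty$-category $\mathrm{Ch}^b(\mathcal C)$ of bounded complexes. It is invariant under idempotent completion and takes Verdier sequences to fibre sequences [Sc, BGT]. We pass to idempotent completions without comment. Limits of spectra are homotopy limits. We bound the cardinalities of all rings.

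## 2. Preliminaries

Order $\mathbb Z^n$ lexicographically, starting with the last coordinate. Call a subset of $\mathbb Z^n$ *bounded* if each coordinate $l_\alpha$ is bounded below on it once $l_{\alpha+1},\dots,l_n$ are fixed. The ring $R$ consists of the series with bounded support.

Let $U(A)$ be the set of $f\in R$ whose constant term is invertible and whose negative part $f_{<0}$ is nilpotent. We use three known facts.

* **(F1)** $U(A)$ is a subgroup of $R^*$. Every unit is uniquely $t^lf$, with $f\in U(A)$ and $l:\mathrm{Spec}\,A\to\mathbb Z^n$ locally constant [GO1, §4.2].
* **(F2)** The elements of $\mathrm{Aut}_n(A)$ are exactly the substitutions $t_\alpha\mapsto t^{Me_\alpha}f_\alpha$. Here $f_\alpha\in U(A)$, and $M$ is a locally constant upper unitriangular integer matrix. These substitutions preserve $U(A)$ [GO2, Theorems 4.7 and 6.8, Proposition 3.10].
* **(F3)** For $f_1,\dots,f_n\in U(A)$, the supports of all products $f_1^{j_1}\cdots f_n^{j_n}$, $j\in\mathbb Z^n$, lie in one bounded set [GO2, Lemma 4.4 and the proof of Proposition 4.6].

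Let $R_{\ge0}$ be the ring of series supported in $l\ge0$. Put $\mathcal O(A)=R_{\ge0}+\mathrm{Nil}(R)$.

**Lemma 2.1.** *The group $\mathrm{Aut}_n$ preserves $\mathcal O$ and the lattice $\bigoplus_\alpha\mathcal O\,dt_\alpha/t_\alpha\subset\Omega$. The étale stalks of $A\mapsto\mathcal O(A)$ are local rings with infinite residue fields.*

*Proof.* The additive group $\mathcal O$ is generated by $A$, $U(A)$ and $\mathrm{Nil}(R)$, so it is preserved.

Consider the ring homomorphism $R\to R[[s]]$ given by $t_\alpha\mapsto t_\alpha(1+s)$. The coefficients of a nilpotent power series are nilpotent. Hence $t_\alpha\partial_\alpha$ preserves $\mathrm{Nil}(R)$, and so it preserves $\mathcal O$. By (F2), the logarithmic Jacobian matrices of $\phi$ and $\phi^{-1}$ have entries in $\mathcal O$.

The constant term gives a surjective ring homomorphism $\mathcal O(A)\to A_{\rm red}$. It detects units, because an element of $R_{\ge0}$ with invertible constant term is invertible in $R_{\ge0}$, by induction on $n$. So an étale stalk of $\mathcal O$ is local with separably closed residue field. ∎

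Call $A$ *admissible* if $A_{\rm red}$ is a filtered colimit of regular Noetherian rings. Artinian rings are admissible, and so are étale algebras over admissible rings. For admissible $A$ the spectrum $K(A)$ is connective, since negative $K$-groups are nil-invariant, commute with filtered colimits, and vanish for regular rings.

**Lemma 2.2.** *For $k$ as in Theorem A, restriction to admissible $k$-algebras does not change the étale cohomology of $B\mathcal G_k$.*

*Proof.* Fix a bounded set containing $0$ and an integer $e\ge1$. The subfunctor of $U$ consisting of series with support in this set and with $(f_{<0})^e=0$ is an affine scheme. Its reduction is a product of $\mathbb G_m$ and a possibly infinite-dimensional affine space. These subfunctors form a filtered system with union $U$.

By (F1) and (F2), every power $\mathcal G_k^m$ is therefore a filtered colimit of spectra of admissible rings. On either site, the cohomology of $\mathcal G_k^m$ is the homotopy limit of the cohomology of these spectra. Now totalize over $m$. ∎

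Let $\mathfrak A$ be the category whose objects are admissible rings and whose morphisms $A\to A'$ are pairs $(u,\phi)$, with $u$ a ring homomorphism and $\phi\in\mathrm{Aut}_n(A')$. Such a pair acts on $R$ by $\phi\circ R(u)$.

A *family* is a small category $\mathcal X$ with a functor to $\mathfrak A$. Then $A$ and $R$ are ring-valued functors on $\mathcal X$. A *bundle* on $\mathcal X$ is a module over the functor $R$ whose values are finitely generated projective and commute with base change. For a functor $F$ from $\mathcal X$ to spectra, write
$$[\mathcal X,F]=\pi_0\lim\nolimits_{\mathcal X}F.$$
A bundle has a class in $[\mathcal X,\tau_{\ge0}K(R)]$. This class is additive in exact sequences and multiplicative in tensor products.

For Theorem A, the objects of $\mathcal X$ are the admissible $k$-algebras, and the morphisms are pairs $(u,g)$ with $g\in\mathcal G(A')$. For Theorem B, $\mathcal X$ is the group $G$, viewed as a category with one object.

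## 3. The index and the determinant

**Lemma 3.1.** *Let $\mathcal U\subset\mathcal C$ be a full additive subcategory. Suppose that every $X\in\mathcal C$ has an increasing sequence of direct summands $X_N\in\mathcal U$ such that each morphism from an object of $\mathcal U$ to $X$ factors through some $X_N$. Then*
$$K(\mathcal U)\to K(\mathcal C)\to K(\mathcal C/\mathcal U)$$
*is a fibre sequence, where $\mathcal C/\mathcal U$ is the additive quotient. The same holds under the dual hypothesis.*

*Proof.* In $\mathrm{Ind}\,\mathrm{Ch}^b(\mathcal C)$, the cofibre of $\mathrm{colim}\,X_N\to X$ is right orthogonal to $\mathcal U$. So in the Verdier quotient the mapping spectrum from $Y\in\mathcal C$ to $X$ is the cofibre of the injection
$$\mathrm{colim}\,\mathrm{Hom}(Y,X_N)\to\mathrm{Hom}(Y,X).$$
This cofibre is $\mathrm{Hom}_{\mathcal C/\mathcal U}(Y,X)$ in degree zero. Hence $\mathrm{Ch}^b(\mathcal C)/\mathrm{Ch}^b(\mathcal U)\simeq\mathrm{Ch}^b(\mathcal C/\mathcal U)$. ∎

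We use a one-sided variant of the Pedersen–Weibel category [PW]. An object of $\mathsf L\mathcal C$ is a sequence $(X_j)_{j\in\mathbb Z}$ of objects of $\mathcal C$. A morphism is a matrix $f_{ij}:X_j\to Y_i$ on whose support $i-j$ is bounded below. Matrix products are finite sums.

Let $\mathsf L_+\mathcal C$ and $\mathsf L_-\mathcal C$ be the full subcategories of objects vanishing for $j\ll0$ and for $j\gg0$, respectively. Their intersection $\mathsf L_0\mathcal C$ is equivalent to $\mathcal C$, placed in degree zero.

**Lemma 3.2.** *We have $K(\mathsf L_\pm\mathcal C)=0$, and $K$ takes the square*
$$\begin{matrix}\mathsf L_0\mathcal C&\to&\mathsf L_+\mathcal C\\ \downarrow&&\downarrow\\ \mathsf L_-\mathcal C&\to&\mathsf L\mathcal C\end{matrix}\tag{3}$$
*to a pushout. Thus $K(\mathsf L\mathcal C)\simeq\Sigma K(\mathcal C)$, naturally in $\mathcal C$.*

*Proof.* On $\mathsf L_\pm\mathcal C$, the functor $F(X)_j=\bigoplus_{i\ge0}X_{j\mp i}$ satisfies $F\cong\mathrm{id}\oplus F$. This gives the vanishing.

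A morphism from $X$ to an object of $\mathsf L_-\mathcal C$ factors through a truncation $X_{\le N}$. So the dual form of Lemma 3.1 applies to both rows. The same observation shows that $\mathsf L_+\mathcal C/\mathsf L_0\mathcal C\to\mathsf L\mathcal C/\mathsf L_-\mathcal C$ is an equivalence. ∎

We also write $A$ for the category of free $A$-modules of finite rank. Let $V\in\mathsf L^nA$ be the object with one basis vector $t^j$ at each $j\in\mathbb Z^n$. A matrix $(f_{ij})$ is an endomorphism of $V$ exactly when, on its support, each $i_\alpha-j_\alpha$ is bounded below once the later coordinates of $i$ and $j$ are fixed.

Multiplication operators satisfy this condition. So does each $\phi\in\mathrm{Aut}_n(A)$: by (F3) the support of $t^{-Mj}\phi(t^j)$ lies in a bounded set independent of $j$, and $M$ is unitriangular.

We obtain a functor $Z\mapsto V\otimes_RZ$ from finitely generated projective $R$-modules to $\mathsf L^nA$. Since $\phi f\phi^{-1}=\phi(f)$ in $\mathrm{End}(V)$, the operators $\phi$ make this functor natural on $\mathfrak A$. The target depends only on $A$. This defines a natural transformation on $\mathfrak A$,
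$$\mathrm{ind}:K(R)\to K(\mathsf L^nA)\simeq\Sigma^nK(A).$$

Up to sign, this is the usual index of $n$-Tate objects [Sa, BGW1]. Indeed, the functor $X\mapsto\bigoplus_{j<0}X_j\oplus\prod_{j\ge0}X_j$ maps (3) to the square of ordinary, Pro, Ind and Tate objects that defines that index.

Put $\mathbf G(A)=R\Gamma_{\rm Zar}(\mathrm{Spec}\,A,\mathbb G_m)$. The functor $Z\mapsto(\det Z)^{\otimes2}$ is symmetric monoidal, so it gives a map of spectra $d:K(A)\to\Sigma\mathbf G(A)$ for admissible $A$. For a bundle $Z$, define
$$\lambda(Z)=d(\mathrm{ind}\,Z)\in[\mathcal X,\Sigma^{n+1}\mathbf G].$$
In Theorem B this group is $H^{n+1}(G,A^*)$. In Theorem A we map it to étale cohomology and use Lemma 2.2.

**Lemma 3.3.** *Up to a universal sign, $d\circ\mathrm{ind}$ induces $\mathrm{CC}^2$ on symbols in $K_{n+1}(R)$.*

*Proof.* In [GO1], $\mathrm{CC}$ is defined as $n$ boundary maps followed by the determinant. For a ring $B$, the boundary map $K_{i+1}(B((t)))\to K_i(B)$ comes from the localization $B[[t]]\to B((t))$, followed by restriction of $t$-torsion perfect complexes to $B$.

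Sending $B[[t]]$ to the nonnegative part of $V\in\mathsf LB$ maps this localization to
$$\mathsf L_+B\to\mathsf L_+B/\mathsf L_0B\simeq\mathsf LB/\mathsf L_-B.$$
On kernels it induces restriction to $B$. So the boundary map is the one-variable index. Iterate, using the naturality in Lemma 3.2. ∎

We fix the sign of $\lambda$ so that the map in Lemma 3.3 is exactly $\mathrm{CC}^2$.

## 4. Cyclic powers

In §§4–5, $\ell$ is a prime and everything is $\mathbb Z[1/\ell]$-linear. Let $C$ be the cyclic group of order $\ell$, with generator $\sigma$. Let $\rho$ be its regular representation and $\bar\rho$ the augmentation ideal.

Let $\mathcal E$ be an additive category with a $C$-action. Write $\mathcal E^C$ for the category of equivariant objects in its idempotent completion. Since $\ell$ is invertible, $\mathcal E^C$ is the idempotent completion of the skew category $\mathcal E\rtimes C$. The latter has the objects of $\mathcal E$ and the morphism groups $\bigoplus_{g\in C}\mathrm{Hom}(gX,Y)$. Using the induction functor, define
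$$\Phi(\mathcal E)=\mathrm{cofib}\big(K(\mathcal E)_{hC}\to K(\mathcal E^C)\big).$$
If $\mathcal E$ is a finite product of categories freely permuted by $C$, then $\Phi(\mathcal E)=0$. We give $A$ the trivial action.

### The directions normal to the diagonal

For $a\in\mathbb Z^\ell$ write $|a|=\sum a_i$. Put $Q=\{u\in\mathbb Z^\ell:|u|=0\}$.

An object of $\mathsf B\mathcal E$ is a collection $(X_u)_{u\in Q}$ of objects of $\mathcal E$. A morphism is a matrix $f_{u'u}:X_u\to Y_{u'}$ for which there is a constant $c\ge0$ such that
$$f_{u'u}\ne0\quad\Longrightarrow\quad u'_i\ge\min(u_i,0)-c\ \text{ for all }i.\tag{4}$$
Such matrices have finite columns and are closed under composition. Condition (4) allows bounded displacements, and also arbitrarily long moves towards the origin.

The group $C$ acts on $\mathsf B\mathcal E$ through its actions on $Q$ and on $\mathcal E$. Placing an object at $u=0$ gives an equivariant functor $\mathcal E\to\mathsf B\mathcal E$.

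**Lemma 4.1.** *The square (3) gives an equivalence $\Phi(\mathsf L\mathcal E)\simeq\Sigma\Phi(\mathcal E)$. The map $\Phi(\mathcal E)\to\Phi(\mathsf B\mathcal E)$ is an equivalence.*

*Proof.* The four constructions in (3) commute with $-\rtimes C$. So the first claim follows from Lemma 3.2.

For $I\subset\{1,\dots,\ell\}$, put
$$Q_I(N)=\{u\in Q:u_i\ge-N\text{ for all }i\notin I\}.$$
Let $\mathcal B_j\subset\mathsf B\mathcal E$ consist of the objects supported on $\bigcup_{|I|=j}Q_I(N)$ for some $N$. The sets $Q_\varnothing(N)$ are finite, so $\mathcal B_0\simeq\mathcal E$. Every $u\in Q$ has a nonnegative coordinate, so $\mathcal B_{\ell-1}=\mathsf B\mathcal E$.

By (4), a morphism carries $Q_I(N)$ into $Q_I(N+c)$. Hence Lemma 3.1 applies to $\mathcal B_{j-1}\subset\mathcal B_j$ and to the corresponding skew categories.

Every object of $\mathcal B_j$ is a finite sum of objects, each supported on one $Q_I(N)$ with $|I|=j$. A morphism between such objects, of types $I\ne I'$, factors through an object supported on some $Q_{I\cap I'}(N')$. It therefore vanishes modulo $\mathcal B_{j-1}$.

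Thus $\mathcal B_j/\mathcal B_{j-1}$ is a product indexed by the $j$-element subsets. For $0<j<\ell$, the group $C$ permutes these subsets freely. Hence $\Phi(\mathcal B_j/\mathcal B_{j-1})=0$. ∎

Put $\mathcal D=(\mathsf{LB})^nA$. The inclusions at $u=0$ give a functor $\Delta:\mathsf L^nA\to\mathcal D$. By Lemma 4.1 and induction on $n$, it gives equivalences
$$\Sigma^n\Phi(A)\simeq\Phi(\mathsf L^nA)\xrightarrow{\ \sim\ }\Phi(\mathcal D).\tag{5}$$

### The power operation

A *cyclic product* is a $C$-equivariant functor $\boxtimes:\mathcal C^\ell\to\mathcal E$ that is additive in each variable. Here $C$ permutes the factors of $\mathcal C^\ell$.

**Lemma 4.2.** *A cyclic product naturally determines a map of spectra $P:\tau_{\ge0}K(\mathcal C)\to\Phi(\mathcal E)$. On the groupoid of objects of $\mathcal C$, this map is $X\mapsto X^{\boxtimes\ell}$.*

*Proof.* It suffices to treat the universal case $\mathcal E=\mathcal C^{\otimes\ell}$. The functor $\mathcal C\mapsto\Phi(\mathcal C^{\otimes\ell})$ preserves finite products, because $C$ freely permutes the mixed factors of $(\mathcal C\times\mathcal C')^{\otimes\ell}$. So $X\mapsto X^{\otimes\ell}$ is a natural transformation
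$$\mathcal C^{\simeq}\to\Omega^\infty\Phi(\mathcal C^{\otimes\ell})$$
between product-preserving functors to spaces.

Their source, the $(2,1)$-category of idempotent complete additive categories, is semiadditive. Product-preserving functors on a semiadditive $\infty$-category, and transformations between them, lift uniquely to $E_\infty$-monoids [GGN, §2]. Group completion now gives $P$. ∎

A cyclic product $\mathcal C^\ell\to\mathcal E$ induces a cyclic product $(\mathsf L\mathcal C)^\ell\to\mathsf{LB}\mathcal E$. For $a\in\mathbb Z^\ell$, place $X^1_{a_1}\boxtimes\dots\boxtimes X^\ell_{a_\ell}$ at the position
$$(m,u)=\big(|a|,\ \ell a-|a|(1,\dots,1)\big)\in\mathbb Z\times Q,\tag{6}$$
and put zero at the other positions. On the support of a product of morphisms, all the differences $a_i'-a_i$ are bounded below. So $m'-m$ is bounded below, and $u'-u$ is bounded once $m$ and $m'$ are fixed. The product is therefore a morphism of $\mathsf{LB}\mathcal E$.

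Starting from the tensor product over $A$, we obtain $P:K(A)\to\Phi(A)$ and a cyclic product $(\mathsf L^nA)^\ell\to\mathcal D$.

**Lemma 4.3.** *For admissible $A$, the equivalences of Lemma 3.2 and (5) naturally identify $P:K(\mathsf L^nA)\to\Phi(\mathcal D)$ with $\Sigma^nP$.*

*Proof.* For $*\in\{0,+,-\}$, the induced cyclic product takes $(\mathsf L_*\mathcal C)^\ell$ into $\mathsf L_*\mathsf B\mathcal E$. So $P$ maps the square (3) for $\mathcal C$ to the square (3) for $\mathsf B\mathcal E$.

Take $\mathcal C=\mathsf L^jA$ and $\mathcal E=(\mathsf{LB})^jA$. The $K$-spectra in the first square are connective. Both squares of spectra are thus pushouts whose $\pm$ corners vanish. On the initial corner the map is $K(\mathcal C)\xrightarrow{P}\Phi(\mathcal E)\simeq\Phi(\mathsf B\mathcal E)$. The claim follows by induction on $j$. ∎

**Lemma 4.4.** *On admissible $\mathbb Z[1/\ell]$-algebras, the map $K(A[C])\to\Sigma\mathbf G(A)$ given by $Z\mapsto\ell\,d(Z^C)-d(Z)$ factors naturally through a map $\chi:\Phi(A)\to\Sigma\mathbf G(A)$. Moreover, $\chi P\simeq\ell(\ell-1)\,d$.*

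*Proof.* We have $K(A)_{hC}=K(A)\oplus(K(A)\otimes\Sigma^\infty BC)$. On the first summand the composite to $\Sigma\mathbf G$ is $\ell d-\ell d=0$.

The second summand is $1$-connective and $\Sigma\mathbf G$ is $1$-truncated. So on this summand the composite is determined by a natural homomorphism $K_0(A)\otimes C\to A^*$. It sends $[Z]\otimes\sigma$ to $\det(\sigma\mid Z\otimes\rho)^{-2}=1$. This gives $\chi$.

On a unit $a\in K_1(A)$, both $\chi P$ and $\ell(\ell-1)d$ take the value $a^{2\ell(\ell-1)}$. The Zariski sheaves associated with $K_0$ and $K_1$ are $\mathbb Z$ and $\mathbb G_m$. So the difference of the two maps factors through the constant sheaf $H\mathbb Z$.

A map from this constant sheaf to $\Sigma\mathbf G$ is the same as a map of spectra
$$H\mathbb Z\to\Sigma\mathbf G(\mathbb Z[1/\ell])=\Sigma H(\mathbb Z[1/\ell]^*).$$
Such a map is null, because $\mathrm{Ext}^1(\mathbb Z,-)=0$. ∎

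## 5. Adams–Riemann–Roch

Let $W=V^{\boxtimes\ell}\in\mathcal D^C$. For $f\in R$, write $f^{(i)}\in\mathrm{End}_{\mathcal D}(W)$ for multiplication by $f$ in the $i$-th factor. Let $S\subset\mathrm{End}_{\mathcal D}(W)$ be the centralizer of all the $t_\alpha^{(i)}$.

The ring $S$ consists of the translation-invariant matrices. It is therefore a commutative ring of series in the $t^{(i)}_\alpha$, and it contains all the $f^{(i)}$. Explicitly, $S$ is built in $n$ steps. Each step forms series in $\ell$ new variables, with total degree bounded below and finitely many monomials in each total degree. Setting $t_\alpha^{(i)}=t_\alpha$ gives a surjection $\mu:S\to R$. Let $J$ be its kernel.

For $\phi\in\mathrm{Aut}_n(A)$, conjugation by $\phi^{\boxtimes\ell}$ preserves $S$. Indeed, an element of $S$ commutes with each $\phi^{-1}(t_\alpha)^{(i)}$, so its conjugate commutes with each $t_\alpha^{(i)}$. Thus $S$ is a functor on $\mathfrak A$ with a $C$-action.

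Multiplication of monomials defines a morphism $\pi:W\to\Delta V$. It satisfies (4) because its target lies at $u=0$. Comparing columns of matrices gives
$$\pi s=\Delta(\mu(s))\,\pi\quad(s\in S),\qquad \pi\,\phi^{\boxtimes\ell}=\Delta(\phi)\,\pi.\tag{7}$$
The second identity expresses the multiplicativity of $\phi$. It follows that $\mu$ is equivariant.

Let $\mathrm{Kos}(W)=\bigwedge^\bullet(\bar\rho^{\oplus n})\otimes W$ be the Koszul complex in which $(c_i)$, in the $\alpha$-th copy of $\bar\rho$, acts by $\sum_ic_it_\alpha^{(i)}$.

**Lemma 5.1.** *The map $\pi:\mathrm{Kos}(W)\to\Delta V$ is a homotopy equivalence in $\mathcal D$.*

*Proof.* First take one variable. Consider the augmented Koszul complex
$$\textstyle\bigwedge^\bullet\bar\rho\otimes\mathbb Z[s_1^{\pm1},\dots,s_\ell^{\pm1}]\to\mathbb Z[t^{\pm1}].$$
Grade it by total degree, giving $\bar\rho$ degree one. Fix a degree $m$ and choose $b\in\mathbb Z^\ell$ with $|b|\le m$.

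For $c\le b$ coordinatewise, let $\mathcal K(c)$ be the subcomplex of the degree $m$ part spanned by $t^m$ and the elements $\omega\otimes s^a$ with $a\ge c$. It is isomorphic to the degree $m-|c|\ge0$ part of the augmented Koszul resolution of $\mathbb Z[t]$ over $\mathbb Z[s_1,\dots,s_\ell]$. So it is acyclic.

By induction on homological degree, choose a contraction $h$ such that, on basis elements,
$$h(t^m)\in\mathcal K(b),\qquad h(\omega\otimes s^a)\in\mathcal K(\min(a,b)).$$
This is possible because the differential $\partial$ only raises exponents. Thus for $z=\omega\otimes s^a$, the cycle $z-h\partial z$ lies in the acyclic complex $\mathcal K(\min(a,b))$.

The map $h$ changes $|a|$ by at most one. In each degree its nonzero entries satisfy $a'\ge\min(a,b)$, which implies (4) in the coordinates (6). So $h$ is a morphism in $\mathsf{LB}\mathbb Z$.

Since $h$ has integer entries, it also gives a contraction with coefficients in any object of any additive category. Apply this to $t_n$, with coefficients in $(\mathsf{LB})^{n-1}A$, and use induction on $n$. ∎

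Take morphisms from the rank one object at the origin into the complexes of Lemma 5.1. This shows that the Koszul complex over $S$ resolves $R$. Hence $R$ is a perfect equivariant $S$-module, compatible with derived base change, and
$$\mathrm{Tor}^S_j(R,R)=\textstyle\bigwedge^j(J/J^2),\qquad J/J^2\cong\Omega\otimes\bar\rho.\tag{8}$$

We check that the second isomorphism is equivariant. The module $J/J^2$ has the basis $t_\alpha^{(i)}-t_\alpha^{(\ell)}$, $i<\ell$, with coordinate functions $\mu\circ\partial/\partial t_\alpha^{(i)}$. So the isomorphism sends $df\otimes(c_i)$ to $\sum c_if^{(i)}$ for every $f\in R$. This description is invariant under $\mathrm{Aut}_n$ and under $C$.

The functor $W\otimes_S-$ takes perfect equivariant $S$-complexes to $\mathrm{Ch}^b(\mathcal D^C)$. The operators $\phi^{\boxtimes\ell}$ make it natural on $\mathfrak A$.

**Lemma 5.2.** *Let $Z$ be a bundle on $\mathcal X$ with an $R$-linear $C$-action. Then $W\otimes^{\mathbb L}_SZ\simeq\Delta(V\otimes_RZ)$, compatibly with $C$ and with all morphisms of $\mathcal X$.*

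*Proof.* At an object of $\mathcal X$, choose a finite equivariant projective resolution of $Z$ over $S$. By (7), $\pi$ gives a map from the left side to the right side.

To see that it is a homotopy equivalence we may forget $C$, since a contraction of the cone can be averaged. By additivity we may then take $Z=R$. This case is Lemma 5.1.

Both sides thus lie in the full subcategory $\mathcal D^C\subset\mathrm{Ch}^b(\mathcal D^C)$, whose mapping spaces are discrete. Compatibility with $\mathcal X$ therefore only requires squares to commute, and they do so by (7). ∎

For such a $Z$, let $\mathrm{ind}_C(Z)\in[\mathcal X,\Sigma^n\Phi(A)]$ be the class of $V\otimes_RZ$. Put
$$\Theta=\sum_j(-1)^j\big[{\textstyle\bigwedge^j}(\Omega\otimes\bar\rho)\big],\qquad q_s(X)=\frac{\ell^{ns}-(\ell^n-X)^s}{X}\in\mathbb Z[X].$$

**Theorem 5.3.** *Let $Z$ be any bundle on a family $\mathcal X$ over $\mathbb Z[1/\ell]$. Let $j\ge0$ and $s=n+j+1$. Then*
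$$\ell^{ns}\,P(\mathrm{ind}\,Z)=\mathrm{ind}_C\big(q_s(\Theta)\cdot Z^{\otimes\ell}\big)\qquad\text{in }[\mathcal X,\Sigma^n\tau_{\le j}\Phi(A)].$$

*Proof.* Let $K_C(S)$ be the connective $K$-theory ring spectrum of perfect equivariant $S$-complexes. The functor $W\otimes_S-$ and (5) give an additive map
$$\iota:[\mathcal X,K_C(S)]\to[\mathcal X,\Sigma^n\tau_{\le j}\Phi(A)].$$
It has three properties.

1. It kills multiples of $[\rho]$, since tensoring with $\rho$ factors through induction.
2. For an equivariant bundle $Z'$, viewed as an $S$-module, $\iota(\mu_*Z')=\mathrm{ind}_C(Z')$. This is Lemma 5.2.
3. For $Y=S\otimes_{R^{\otimes_A\ell}}Z^{\otimes_A\ell}$, we have $\iota(Y)=P(\mathrm{ind}\,Z)$. Indeed, $W\otimes_SY=(V\otimes_RZ)^{\boxtimes\ell}$, so Lemmas 4.2 and 4.3 apply.

Consider two elements of the commutative ring $[\mathcal X,K_C(S)]$:
$$\delta=[\mu_*R],\qquad e=\Big(\sum_i(-1)^i\big[{\textstyle\bigwedge^i}\bar\rho\big]\Big)^n.$$
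The Koszul resolution is not equivariant under coordinate changes. It does, however, show that $\delta$ and $e$ agree in $\pi_0K_C(S)$ at each object of $\mathcal X$. Hence $e-\delta$ lifts to $[\mathcal X,\tau_{\ge1}K_C(S)]$.

It follows that $(e-\delta)^sY$ lifts to $[\mathcal X,\tau_{\ge s}K_C(S)]$. Since $\Sigma^n\tau_{\le j}\Phi(A)$ is $(s-1)$-truncated,
$$\iota\big((e-\delta)^sY\big)=0.\tag{9}$$

For $0<i<\ell$, the representation $\bigwedge^i\rho\cong\bigwedge^i\bar\rho\oplus\bigwedge^{i-1}\bar\rho$ is a sum of copies of $\rho$. So $[\bigwedge^i\bar\rho]\equiv(-1)^i$ for $0\le i<\ell$, and $e\equiv\ell^n$, modulo $[\rho]$. By property 1, equation (9) becomes
$$\ell^{ns}\iota(Y)=\iota\big(q_s(\delta)\,\delta\,Y\big).$$

Finally, $\delta Y=\mu_*(Z^{\otimes\ell})$. By (8) and additivity, $\delta\cdot\mu_*Z'=\mu_*(\Theta Z')$ for every equivariant bundle $Z'$. Properties 2 and 3 now give the theorem. ∎

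Let $\mathsf R$ be the representation ring of $GL_r\times GL_n$. Over $\mathbb Z$ or $\mathbb Z[1/\ell]$, characters identify $\mathsf R$ with the ring of integral Laurent polynomials that are symmetric in $v_1,\dots,v_r$ and in $w_1,\dots,w_n$ [Se]. The two standard representations correspond to $E$ and $T$.

Let $\psi^\ell$ raise all variables to the $\ell$-th power, and put
$$\theta=\prod_\alpha(1+w_\alpha^{-1}+\dots+w_\alpha^{1-\ell}),\qquad \Psi x=q_{n+2}(\theta)\,\psi^\ell x,\qquad\kappa=\ell^{(n+1)^2}.$$

**Corollary 5.4.** *Suppose that $\ell$ is invertible in the setting of Theorem A or B. Then for all $x\in\mathsf R$,*
$$(\ell-1)\,\lambda(\Psi x)=(\ell-1)\,\kappa\,\lambda(x).$$

*Proof.* By additivity we may assume that $x$ is a representation. Apply $\chi$ to Theorem 5.3 with $j=1$. By Lemma 4.4, the left side becomes $(\ell-1)\kappa\lambda(x)$. The right side becomes $\lambda(\ell y^C-y)$, where $y=q_{n+2}(\Theta)x^{\otimes\ell}$.

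The character of $\ell y^C-y$ at $g$ is $\sum_{i=1}^{\ell-1}\mathrm{tr}(g\sigma^i\mid y)$. For each such $i$, the trace on $x^{\otimes\ell}$ is $\mathrm{tr}(g^\ell\mid x)$. The trace on $\Theta$ is
$$\prod_\alpha\ \prod_{\zeta^\ell=1,\ \zeta\ne1}(1-\zeta w_\alpha^{-1})=\theta.$$
So $\ell y^C-y=(\ell-1)\Psi x$. ∎

## 6. Chern classes and the proof of Theorems A and B

We work with étale sheaves on $\mathcal X$ for Theorem A, and with $G$-objects for Theorem B. Let $\mathcal K$ be the sheaf of ring spectra associated with $\tau_{\ge0}K(R)$. The class $\lambda$ is induced by a map $\mathcal K\to\Sigma^{n+1}H\mathbb G_m$.

We use the theorem of Nesterenko and Suslin [NS]. It says that, for a local ring $B$ with infinite residue field, the maps
$$H_i(GL_i(B))\to H_i(GL_{i+1}(B))\to\cdots$$
are isomorphisms, and the Pontryagin product of diagonal matrices induces
$$K_i^M(B)\cong H_i(GL_i(B))/\mathrm{im}\,H_i(GL_{i-1}(B)).$$
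By the Hurewicz theorem, for $1\le i\le m$ the spectrum
$$F_i(B)=\mathrm{cofib}\big(\Sigma^\infty_+BGL_{i-1}(B)\to\Sigma^\infty_+BGL_m(B)\big)$$
is therefore $i$-connective, with $\pi_i=K_i^M(B)$. For $m=i=1$ this holds for every ring $B$.

Each of our two bundles has structure group $GL_m(B)$ for a suitable subring $B\subset R$.

* In Theorem A, take $B=\mathcal O$ for $T$, using Lemma 2.1. Take $B=R$ for the line bundle $E$.
* In Theorem B, take $B=R$ for both. This ring is local, and its residue field is an iterated Laurent series field, hence infinite.

Let $\mathcal F_i$ be the sheaf associated with $F_i(B)$. Since $F_i$ commutes with filtered colimits, we see on stalks that $\mathcal F_i$ is $i$-connective with bottom homotopy sheaf $K_i^M(B)$.

The bundle gives a global section of $\mathcal F_i$. Its **Chern class** $c_i$ is the image of this section in $H^i(\mathcal X,K_i^M(R))$. In particular, $c_1$ is the class of the determinant cocycle. We multiply these classes using the pairings of the spectra $\Sigma^iHK_i^M$. This is the cup product, with a fixed sign convention.

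Let $\gamma_i(E)\in\mathsf R$ be the $i$-th elementary symmetric function of the $v_a-1$. Define $\gamma_i(T)$ in the same way from the $w_\alpha-1$. Give these elements weight $i$. Let $\mathsf R^j$ be the ideal generated by the monomials in them of weight at least $j$.

The ring $\mathsf R$ is the polynomial ring in the $\gamma_i$ with the two determinants inverted. Also $\mathrm{ch}(\gamma_i)=c_i+\text{higher terms}$. So $\mathrm{ch}_j$ identifies $\mathsf R^j/\mathsf R^{j+1}$ with the integral polynomials of weight $j$ in the formal Chern classes.

**Proposition 6.1.** *For $y\in\mathsf R^{n+1}$ we have $\lambda(y)=2\langle\mathrm{ch}_{n+1}(y)\rangle$.*

*Proof.* A virtual representation of $GL_m$ gives a map $\Sigma^\infty_+BGL_m(B)\to\tau_{\ge0}K(B)$, natural in $B$. The element $\gamma_i$ restricts to zero in the representation ring of $GL_{i-1}$. So its map factors naturally through $F_i(B)$. We obtain a map $\mathcal F_i\to\mathcal K$ that takes the section of the bundle to the class of $\gamma_i$.

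On the diagonal torus of $GL_i$, the element $\gamma_i$ is the product of the $i$ reduced standard characters. Hence the Pontryagin product of units $a_1,\dots,a_i$ maps to their product in $K_i$. In other words, $\mathcal F_i\to\mathcal K$ induces on $\pi_i$ the standard map from Milnor to Quillen $K$-theory.

Let $z\in\mathsf R$. The class of $z\gamma_{i_1}\cdots\gamma_{i_e}$ comes from a section of $\mathcal K\otimes\mathcal F_{i_1}\otimes\dots\otimes\mathcal F_{i_e}$. If the weight is at least $n+2$, this sheaf is $(n+2)$-connective, so its map to $\Sigma^{n+1}H\mathbb G_m$ is null. Thus $\lambda(\mathsf R^{n+2})=0$.

If the weight is $n+1$, the map $\mathcal F_{i_1}\otimes\dots\otimes\mathcal F_{i_e}\to\Sigma^{n+1}H\mathbb G_m$ is determined by its effect on the bottom homotopy sheaf. By Lemma 3.3, that effect is multiplication of symbols followed by $\mathrm{CC}^2$. Hence
$$\lambda(\gamma_{i_1}\cdots\gamma_{i_e})=2\langle c_{i_1}\cdots c_{i_e}\rangle.$$
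These monomials span $\mathsf R^{n+1}/\mathsf R^{n+2}$. ∎

*Proof of Theorems A and B.* Put $\tau(x)=[\mathrm{ch}(x)\mathrm{td}(T)]_{n+1}$, a rational polynomial in the formal Chern classes. Let $\ell$ be any invertible prime, and let $\psi^\ell$ act on polynomials of weight $j$ by $\ell^j$.

Since $\theta$ has rank $\ell^n$, we have $\theta\,q_{n+2}(\theta)\equiv\ell^{n(n+2)}$ modulo $\mathsf R^{n+2}$. A computation with Chern roots gives
$$\mathrm{ch}(\theta)=\ell^n\,\mathrm{td}(T)/\psi^\ell\mathrm{td}(T).$$
Together these imply
$$\tau(\Psi x)=\kappa\,\tau(x).\tag{10}$$

The operator $\Psi$ acts on $\mathsf R^j/\mathsf R^{j+1}$ by the scalar $\kappa_j=\ell^{n(n+1)+j}$. Therefore
$$y=(\ell-1)\prod_{j=0}^n(\Psi-\kappa_j)\,x$$
lies in $\mathsf R^{n+1}$. Note that $(\ell-1)\prod_{j=0}^n(\kappa-\kappa_j)=N_n(\ell)$. By Corollary 5.4 and (10),
$$\lambda(y)=N_n(\ell)\lambda(x),\qquad\mathrm{ch}_{n+1}(y)=\tau(y)=N_n(\ell)\tau(x).$$
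So $N_n(\ell)\tau(x)$ is integral, and Proposition 6.1 gives (2) with $N=N_n(\ell)$.

Now work over $\mathbb Z_{(p)}$. This covers Theorem B, since every local ring is a $\mathbb Z_{(p)}$-algebra for some $p$. The integers $N$ for which $N\tau(x)$ is integral and (2) holds form an ideal. It contains $N_n(\ell)$ for every prime $\ell\ne p$. It remains to show that the greatest common divisor of these numbers divides $N_n$. Put $m=n+1$.

For an odd prime $q$, use Dirichlet's theorem to choose $\ell\ne p$ that is a primitive root modulo $q^2$. Then $\mathrm{ord}_q(\ell^i-1)$ is $1+\mathrm{ord}_q(i)$ if $q-1$ divides $i$, and is zero otherwise. Hence
$$\mathrm{ord}_qN_n(\ell)=\sum_{j\ge0}\Big\lfloor\frac{m}{(q-1)q^j}\Big\rfloor=\mathrm{ord}_qN_n.$$

For $q=2$, choose $\ell\ne p$ with $\ell\equiv3\pmod 8$. Then $\mathrm{ord}_2(\ell^i-1)$ is $1$ for odd $i$ and $2+\mathrm{ord}_2(i)$ for even $i$. Hence
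$$\mathrm{ord}_2N_n(\ell)=1+m+\lfloor m/2\rfloor+\mathrm{ord}_2(m!)=\mathrm{ord}_2N_n.\qquad∎$$

## 7. Dimension one over the integers

Let $n=1$. Following [O2], cochains are now invertible functions on powers of $\mathcal G$, written multiplicatively. Put $\partial b(g,h)=b(g)b(h)/b(gh)$.

Both sides of (1) are cocycles defined over $\mathbb Z$ [O2]. Let $\epsilon$ be their quotient, normalized by $\epsilon(1,1)=1$. Osipov's theorem gives an invertible function $\beta$ on $\mathcal G_{\mathbb Q}$ with $\epsilon=\partial\beta$. We must show that $\beta$ can be chosen over $\mathbb Z$.

The determinant of the index map is the determinant central extension [BGW1, H], so $\lambda(E)=\pm2[D]$. The group $H^2(\mathcal G_{\mathbb Z_{(p)}},\mathbb G_m)$ injects into the étale cohomology of $B\mathcal G_{\mathbb Z_{(p)}}$, because $\mathrm{Pic}\,\mathbb Z_{(p)}=0$.

Theorem A therefore identifies $D^{\pm192}$ with the sixteenth power of the right side of (1), over $\mathbb Z_{(p)}$. The sign is $+$, since (1) holds over $\mathbb Q$ and $D$ has infinite order there. Thus for every prime $p$,
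$$\epsilon^{16}=\partial b_p\quad\text{for an invertible function }b_p\text{ on }\mathcal G_{\mathbb Z_{(p)}}.\tag{11}$$

Let $\widehat{\mathcal G}\subset\mathcal G$ be the subgroup of pairs $(h,\phi)$ for which $h-1$ and $\phi(t)-t$ are Laurent polynomials with nilpotent coefficients. Functions on $\widehat{\mathcal G}$ are arbitrary formal power series in these coefficients.

**Lemma 7.1.** *Work over a prime field $F$.*

*(a) Let $b$ be a function on $\widehat{\mathcal G}$ with $b(1)=1$. If all partial derivatives of $\partial b$ vanish, then so do those of $b$.*

*(b) Every homomorphism $\widehat{\mathcal G}\to\mathbb G_a$ is zero.*

*Proof.* We first show that every invariant linear form $\omega$ on the Lie algebra $F[t^{\pm1}]\rtimes F[t^{\pm1}]\frac{d}{dt}$ is zero. Let $s$ be a formal parameter.

The substitution $t\mapsto(1+s)t$ multiplies $t^j$ and $t^{j+1}\frac d{dt}$ by $(1+s)^j$. So $\omega$ vanishes on these elements for $j\ne0$. Now use the substitution $t\mapsto t+s$. Applied to $t$, it gives $\omega(1)=0$. Applied to $t^2\frac d{dt}$ and $t^3\frac d{dt}$, it shows that $\omega(t\frac d{dt})$ is killed by both $2$ and $3$. So $\omega=0$.

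(a) Let $g$ be any point, and let $\eta$ be a tangent vector at the identity, viewed as a point over the dual numbers. The hypothesis gives
$$b(g\eta)=b(g)b(\eta)=b(\eta g).$$
So the differential of $b$ at the identity is invariant, hence zero. The same equation then shows that the differential vanishes everywhere.

(b) The same argument shows that a homomorphism $f$ has zero differential. In characteristic zero this gives $f=0$. In characteristic $p$ it gives $f=f_1^p$. Here $f_1$ is again a homomorphism, because power series rings over $F$ are reduced. Iterating gives $f=0$. ∎

**Lemma 7.2.** *Let $f$ be a function on $\widehat{\mathcal G}_{\mathbb Q}$ with $f(1)=1$. If $\partial f$ and $f^2$ have coefficients in $\mathbb Z_{(p)}$, then so does $f$.*

*Proof.* For odd $p$, use the binomial series. Let $p=2$ and put $b=f^2$.

Modulo $2$, the function $\partial b=(\partial f)^2$ has zero partial derivatives. By Lemma 7.1(a), $b$ is a square modulo $2$. After dividing $f$ by a $2$-integral series with constant term $1$, we may assume that $b=1+2b_1$ with $b_1$ being $2$-integral.

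Now $(\partial f)^2\equiv1\pmod2$, so $\partial f\equiv1\pmod2$, and hence $\partial b\equiv1\pmod4$. Thus $b_1$ is an additive homomorphism modulo $2$. By Lemma 7.1(b), $b=1+4b_2$, where $b_2$ is $2$-integral with zero constant term. Finally, $\sqrt{1+4X}\in\mathbb Z[[X]]$. ∎

*Proof of Theorem C.* By (11), $\beta^{16}/b_p$ is a character of $\widehat{\mathcal G}_{\mathbb Q}$. It is trivial by Lemma 7.1(a). Apply Lemma 7.2 to $\beta^8,\beta^4,\beta^2,\beta$ in turn. This shows that the series $\beta|_{\widehat{\mathcal G}}$ is $p$-integral for every $p$. So it and its inverse have integer coefficients.

Let $\mathcal G^0=U\rtimes\mathrm{Aut}_1$, with coordinates $h=\sum h_jt^j$ and $\phi(t)=\sum a_jt^j$. A function on $\mathcal G^0_{\mathbb Q}$ is a power series in the nilpotent coordinates $h_j$ $(j<0)$ and $a_j$ $(j\le0)$. Its coefficients lie in
$$\mathbb Q[h_0^{\pm1},a_1^{\pm1},h_1,h_2,\dots,a_2,a_3,\dots].$$
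Such a Laurent polynomial is integral whenever its expansion at $h_0=a_1=1$ is integral. Hence $\beta|_{\mathcal G^0}$ is an invertible function over $\mathbb Z$.

Finally, $\mathcal G$ is the disjoint union of the cosets $t^j\mathcal G^0$, and $j$ defines a homomorphism $\nu:\mathcal G\to\underline{\mathbb Z}$. Multiply $\beta$ by the character $\beta(t)^{-\nu}$, so that $\beta(t)=1$. Then
$$\beta(tg)=\beta(g)\,\epsilon(t,g)^{-1}.$$
So $\beta$ is an invertible function over $\mathbb Z$ on every coset, and $\epsilon=\partial\beta$ over $\mathbb Z$. ∎
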